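\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\boldsymbol{1}}

\begin{document}

\title{A Simple Proof of Smooth Dependence on Initial Data for Switching Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns diffusions whose coefficients are switched by a finite-state jump process, at rates that depend on the position of the diffusion. By a theorem of Nguyen, Yin, and Zhu, the continuous component is twice continuously differentiable in its initial value. This holds in probability for bounded continuous rates, and in $L^p$ for $0<p<\lambda$ if the rates are also locally H\"older with exponent $\lambda$. A simpler proof is given here. The switching path of one solution is frozen and used to drive the solutions from all other initial points. Counting Poisson points shows that this changes neither the solution nor its formal derivatives to first order. Existence and continuity of the derivatives of both orders then follow together, in any dimension and uniformly on bounded time intervals. An example shows that $p=\lambda$ cannot be reached for any $\lambda\in(0,1]$.

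\medskip
\noindent{\bf Keywords.} Switching diffusion, state-dependent switching, differentiability, Poisson random measure.

\medskip
\noindent{\bf Mathematics Subject Classification.} 60J60, 60H10.

\medskip
\noindent{\bf Short Title.} Smooth Dependence for Switching Diffusions
\end{abstract}

\section{Introduction}

Many models in ecology, finance, and control combine a quantity that moves continuously with an environment that changes abruptly. A switching diffusion describes such a system by a pair $(X(t),\alpha(t))$. The first component solves a stochastic differential equation in $\R^r$, and the second, which takes values in a finite set, selects the coefficients. The case in which $\alpha(t)$ is a Markov chain independent of the Brownian motion is the subject of \cite{MaoY}. The case in which its jump rates depend on $X(t)$ is developed in \cite{YinZ}.

Dependence on initial data is one of the places where the two theories part. With state-dependent rates, solutions from nearby points may switch differently, and afterwards they need not stay close. Nguyen, Yin, and Zhu \cite{NYZ} showed that the mean-square differentiability asserted in \cite{YZ} can fail for this reason. Their main result \cite[Theorem 3.1]{NYZ} gives the correct statement: two continuous derivatives in probability, and in $L^p$ for $p$ below the H\"older exponent of the rates. They couple two solutions through a generator on pairs of regimes and estimate the first time the regimes differ by the generalized It\^o formula. They then derive an equation for the difference quotient stopped at that time, pass to the limit with a convergence theorem from \cite{AF}, and remove the stopping. The details are written for the first derivative in dimension one, and the second derivative is said to be similar. Smooth dependence is also treated in \cite[Chapter 2]{NYZbook}. We have not seen the text of that chapter, so our comparisons are with \cite{NYZ}.

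The purpose of this note is to prove the whole theorem more simply. Fix an initial point $x$, and solve the diffusion equation from every other point $y$ \emph{with the switching path that belongs to $x$}. This is an It\^o equation whose coefficients do not depend on $y$, so its solution is smooth in $y$. The true solution from $y$ coincides with it unless a Poisson point falls in a set of small area. Consequently no coupled generator, It\^o formula for jumps, or limit of stopped difference quotients is needed. The rates enter through one application of Markov's inequality, and one relation, \eqref{key} below, gives both derivatives and their continuity. The smoothness of the frozen equation is proved here as well.

Several ingredients come from earlier work. The first time of disagreement, the order $|y-x|^\lambda$ of the probability that it occurs, and the use of H\"older's inequality to reach $p<\lambda$ are from \cite{NYZ}. The Poisson representation has been used to compare two switching processes by Shao \cite{Shao18,Shao22} and by Xi, Yin, and Zhu \cite{XYZ}. Differentiating a sample path while its sequence of events is held fixed is the idea of infinitesimal perturbation analysis \cite{Gl}. A switching path is also held fixed in \cite[Section 4.2]{NYZ} and in \cite{BU}. There it is the path of an auxiliary Markov chain introduced by a change of measure, and the conclusions concern expectations. Lemma \ref{lem} is classical in substance \cite[Section 2.8]{Kr}, and its proof uses the familiar device of extending difference quotients to zero increment, as in \cite[Section 4.6]{Ku}. Our contribution is the reduction of the theorem to that lemma.

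Section \ref{sec:for} describes the model and lists the three textbook facts that are used. Section \ref{sec:diff} contains the theorem, its proof, and an example at the critical exponent.

\section{Switching Diffusions}\label{sec:for}

We work on a filtered probability space $(\Omega,\F,\F_t,\PP)$ satisfying the usual conditions. It carries a $d$-dimensional $\F_t$-Brownian motion $w$ and an independent $\F_t$-Poisson random measure $\p$ on $(0,\infty)\times\R$ with intensity $dt\times\m(dz)$, where $\m$ is Lebesgue measure. Put $\M=\{1,\dots,m_0\}$. The coefficients $b:\R^r\times\M\to\R^r$ and $\sigma:\R^r\times\M\to\R^{r\times d}$ are Lipschitz in the first variable. To treat them together, write
\[
F=(b,\sigma),\qquad W(t)=(t,w(t)),\qquad\text{so that}\quad F\,dW=b\,dt+\sigma\,dw,
\]
and let $L$ be a common Lipschitz constant of the functions $F(\cdot,i)$.

Let $Q(x)=(q_{ij}(x))$ be a generator matrix on $\M$ that is bounded and continuous in $x$, say $q_{ij}(x)<M$ for $i\ne j$. As in \cite[Section 2]{NYZ}, put $c_{ij}=((i-1)m_0+j)M$ and
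\[
\Delta_{ij}(x)=[c_{ij},\,c_{ij}+q_{ij}(x)),\qquad h(x,i,z)=\sum_{j\ne i}(j-i)\1_{\Delta_{ij}(x)}(z).
\]
Fix an initial regime $i_0$. The switching diffusion $(X^x,\alpha^x)$ started at $(x,i_0)$ is the solution of
\begin{equation}\label{sde}
dX(t)=F(X(t),\alpha(t))\,dW(t),\qquad
d\alpha(t)=\int_\R h(X(t),\alpha(t-),z)\,\p(dt,dz).
\end{equation}
All the intervals $\Delta_{ij}(x)$ lie in one bounded set, so only finitely many atoms of $\p$ matter in bounded time. Solving from one atom to the next gives a unique strong solution; see \cite[Chapter 2]{YinZ}. The paths of $X^x$ are continuous, and those of $\alpha^x$ are right-continuous step functions.

For $u,v\in\R^r$, let $G(u,v)$ be the set of $z$ such that $h(u,i,z)\ne h(v,i,z)$ for some $i$. Since $\Delta_{ij}(u)$ and $\Delta_{ij}(v)$ have the same left endpoint,
\begin{equation}\label{rho}
\m(G(u,v))\le\rho(u,v):=\sum_{i\ne j}|q_{ij}(u)-q_{ij}(v)|.
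\end{equation}

Fix $T>0$. For a process $U$ on $[0,T]$ and $p>0$, put
\[
\|U\|_p=\Big(\E\sup_{t\le T}|U(t)|^p\Big)^{1/p}.
\]
Let $\Sp$ be the space of adapted c\`adl\`ag processes, with values in a finite-dimensional space clear from the context, such that $\|U\|_n<\infty$ for all $n\ge2$. Convergence in $\Sp$ means convergence in each of these norms. The following facts are standard; see \cite[Section 2.5]{Kr} for the first two and \cite[Section II.3]{IW} for the third.

\begin{itemize}
\item[(F1)] Let $f(t,u)$ be progressively measurable and Lipschitz in $u$ with a nonrandom constant, and let $f(\cdot,0)\in\Sp$. Then for $u_0\in\R^r$ the equation $U(t)=u_0+\int_0^tf(s,U(s))\,dW(s)$ has a unique continuous adapted solution.

\item[(F2)] Let $U(t)=u_0+\int_0^tH\,dW$, where $H$ is progressively measurable and $|H|\le L|U|+|R|$ with $R\in\Sp$. Then $\|U\|_n\le C(|u_0|+\|R\|_n)$ for $n\ge2$, with $C=C(n,L,T,r,d)$. (This is the Burkholder--Davis--Gundy inequality followed by Gronwall's lemma.)

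\item[(F3)] If $\Gamma$ is a predictable random subset of $(0,T]\times\R$, then $\E\,\p(\Gamma)=\E\,(dt\times\m)(\Gamma)$.
\end{itemize}

\section{Differentiability in the Initial Point}\label{sec:diff}

The theorem is proved in Section \ref{sec:main}. Section \ref{sec:exm} shows that its range of exponents cannot be enlarged.

\subsection{Differentiability}\label{sec:main}

Let $e_1,\dots,e_r$ be the coordinate vectors. For a family of processes $\Phi^x$, $x\in\R^r$, the partial derivative $\partial_k\Phi^x$ is the limit of $(\Phi^{x+\eps e_k}-\Phi^x)/\eps$ as $\eps\to0$. The limit may be taken in probability, in $L^p$, or in $\Sp$, and always refers to the supremum over $t\in[0,T]$. The family is twice continuously differentiable in one of these senses if its iterated partial derivatives of orders $0$, $1$, and $2$ exist and are continuous in $x$ in that sense. This implies the same property at each fixed time, which is the formulation in \cite{NYZ}. For a multi-index $\beta$, write $D^\beta=\partial_1^{\beta_1}\cdots\partial_r^{\beta_r}$.

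\begin{thm}[{\cite[Theorem 3.1]{NYZ}}]\label{thm}
For each $i\in\M$, let $b(\cdot,i)$ and $\sigma(\cdot,i)$ be Lipschitz and of class $C^2$, with
\begin{equation}\label{growth}
|D^\beta b(x,i)|+|D^\beta\sigma(x,i)|\le K_0(1+|x|^{\gamma_0}),\qquad|\beta|\le2,
\end{equation}
for some $K_0,\gamma_0>0$. Let $Q$ be bounded and continuous.
\begin{itemize}
\item[{\rm(a)}] The map $x\mapsto X^x$ is twice continuously differentiable in probability.
\item[{\rm(b)}] Suppose also that, for some $\lambda\in(0,1]$ and $K_1,\gamma_1>0$,
\begin{equation}\label{holder}
\sum_{i,j\in\M}|q_{ij}(x)-q_{ij}(y)|\le K_1(1+|x|^{\gamma_1}+|y|^{\gamma_1})|x-y|^\lambda,\qquad x,y\in\R^r.
\end{equation}
Then $x\mapsto X^x$ is twice continuously differentiable in $L^p$ for every $0<p<\lambda$.
\end{itemize}
\end{thm}

We begin with the equation in which the switching is prescribed. A \emph{regime process} is any adapted c\`adl\`ag process $a$ with values in $\M$. It need not be Markov or independent of $w$. By (F1), for each $y\in\R^r$ there is a unique solution of
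\begin{equation}\label{frozen}
Y_a^y(t)=y+\int_0^tF(Y_a^y(s),a(s))\,dW(s).
\end{equation}
Derivatives of $Y_a^y$ are always taken in $y$ with $a$ held fixed.

\begin{lem}\label{lem}
Let $b$ and $\sigma$ be as in Theorem \ref{thm}, and let $a$ be a regime process.
\begin{itemize}
\item[{\rm(i)}] The map $y\mapsto Y_a^y$ is twice continuously differentiable in $\Sp$, and its mixed derivatives commute.
\item[{\rm(ii)}] For each $n\ge2$ there is a constant $C$, independent of $a$, $x$, and $y$, such that
\[
\|Y_a^y-Y_a^x\|_n\le C|y-x|,\qquad\|D^\beta Y_a^y\|_n\le C(1+|y|)^{1+\gamma_0}\quad\text{for }|\beta|\le2.
\]
\item[{\rm(iii)}] If a regime process $a'$ agrees with $a$ before a stopping time $\tau$, then almost surely $D^\beta Y_{a'}^y=D^\beta Y_a^y$ on $[0,\tau\wedge T]$ for $|\beta|\le2$.
\end{itemize}
\end{lem}

\begin{proof}
Write $Y^y=Y_a^y$. By (F2), $\|Y^y\|_n\le C(1+|y|)$ and $\|Y^y-Y^x\|_n\le C|y-x|$. We use the continuity in $\Sp$ of two operations.

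\emph{Substitution.} If each $g(\cdot,i)$ is continuous with polynomial growth, then $U\mapsto g(U,a)$ is continuous. Indeed, if $U_j\to U$ in $\Sp$, then $\sup_{t}|g(U_j,a)-g(U,a)|\to0$ in probability, by uniform continuity on compact sets. These suprema are bounded in every $L^n$, so they tend to $0$ in every $L^n$. Products are a special case.

\emph{Solving a linear equation.} Let $A,R\in\Sp$, where $A$ has operator norm at most $L$. The solution of $U(t)=u_0+\int_0^t(AU+R)\,dW$ lies in $\Sp$ and depends continuously on $(A,R)$. Indeed, if $U'$ corresponds to $(A',R')$, then $U'-U$ has integrand $A'(U'-U)+(A'-A)U+R'-R$. So (F2) gives
\[
\|U'-U\|_n\le C\big(\|A'-A\|_{2n}\|U\|_{2n}+\|R'-R\|_n\big).
\]

For $j=1,2$, let $F_j(u,v,i)=\int_0^1D^jF(u+s(v-u),i)\,ds$, where $D^jF$ is the $j$th differential in the first variable. These functions are continuous with polynomial growth, and $F_1$ has operator norm at most $L$. For $y\in\R^r$ and $\eps\in\R$, \emph{including} $\eps=0$, put $y'=y+\eps e_k$ and let $U_k(y,\eps)$ solve
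\begin{equation}\label{first}
U(t)=e_k+\int_0^tF_1(Y^y,Y^{y'},a)\,U\,dW.
\end{equation}
Put $J_k^y=U_k(y,0)$, and let $V_{kl}(y,\eps)$ solve
\begin{equation}\label{second}
V(t)=\int_0^t\Big[DF(Y^y,a)\,V+F_2(Y^y,Y^{y'},a)\big(U_k(y,\eps),J_l^{y'}\big)\Big]\,dW.
\end{equation}
By the continuity of the two operations, first $U_k$ and then $V_{kl}$ are continuous maps from $\R^r\times\R$ to $\Sp$. For $\eps\ne0$, subtracting the equations at $y$ from those at $y'$ and using uniqueness gives
\[
U_k(y,\eps)=\frac{Y^{y'}-Y^y}{\eps},\qquad V_{kl}(y,\eps)=\frac{J_l^{y'}-J_l^y}{\eps}.
\]
Hence $\partial_kY^y=J_k^y$ and $\partial_k\partial_lY^y=V_{kl}(y,0)$ exist and are continuous. At $\eps=0$, equation \eqref{second} is symmetric in $k$ and $l$. This proves (i).

By (F2), $\|J_k^y\|_n\le C$. By (F2), H\"older's inequality, and \eqref{growth},
\[
\|V_{kl}(y,0)\|_n\le C\|D^2F(Y^y,a)\|_{3n}\|J_k^y\|_{3n}\|J_l^y\|_{3n}\le C(1+|y|)^{\gamma_0}.
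\]
No constant depends on $a$, so (ii) holds.

Finally, (F2) applies to $(Y_{a'}^y-Y_a^y)(\cdot\wedge\tau)$ with $u_0=0$ and $R=0$. This gives (iii) for $\beta=0$ and every $y$. Taking limits of difference quotients along a sequence $\eps\to0$ gives the other cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By uniqueness in \eqref{frozen}, $X^y=Y_a^y$ for $a=\alpha^y$. The candidates for the derivatives of $X^y$ are
\[
\xi_\beta^y=\big(D^\beta Y_a^y\big)\big|_{a=\alpha^y},\qquad|\beta|\le2,
\]
so that $\xi_0^y=X^y$. Now fix $x$, and from here on let $a=\alpha^x$. We shall show that
\begin{equation}\label{key}
\frac{\xi_\beta^y-D^\beta Y_a^y}{|y-x|}\longrightarrow0\quad\text{as }y\to x,\qquad|\beta|\le2,
\end{equation}
in probability in case (a), and in $L^p$ in case (b).

This suffices. Since $\xi_\beta^x=D^\beta Y_a^x$, Lemma \ref{lem}(i) and \eqref{key} show that $\xi_\beta^y\to\xi_\beta^x$ for $|\beta|\le2$. They also show that $\partial_k\xi_\beta^x$ exists and equals $D^{\beta+e_k}Y_a^x=\xi_{\beta+e_k}^x$ for $|\beta|\le1$. As $x$ is arbitrary, this is the assertion of the theorem.

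To prove \eqref{key}, let $|y-x|\le1$ and $\tau=\inf\{t\ge0:\alpha^y(t)\ne\alpha^x(t)\}$. By Lemma \ref{lem}(iii), the numerator in \eqref{key} vanishes outside the event $B_y=\{\tau\le T\}$. On $B_y$, the two regimes have the same left limit at $\tau$ and different values at $\tau$. By \eqref{sde}, $\p$ then has an atom $(\tau,z)$ with $z\in G(X^x(\tau),X^y(\tau))$. Here $X^x=Y_a^x$, and $X^y(\tau)=Y_a^y(\tau)$ by Lemma \ref{lem}(iii). So this atom lies in
\[
\Gamma=\big\{(t,z):0<t\le T,\ z\in G(Y_a^x(t),Y_a^y(t))\big\}.
\]
The set $\Gamma$ is predictable, because $Y_a^x$ and $Y_a^y$ are continuous and adapted. Markov's inequality, (F3), and \eqref{rho} give
\begin{equation}\label{count}
\PP(B_y)\le\E\,\p(\Gamma)\le\E\int_0^T\rho(Y_a^x(t),Y_a^y(t))\,dt.
\end{equation}

(a) The function $\rho$ is bounded and continuous and vanishes on the diagonal, and $Y_a^y\to Y_a^x$ in $\Sp$. Hence $\PP(B_y)\to0$, which gives \eqref{key} in probability.

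(b) In this part, constants may depend on $x$ but not on $y$. By \eqref{count}, \eqref{holder}, the Cauchy--Schwarz inequality, and Lemma \ref{lem}(ii),
\[
\PP(B_y)\le K_1T\,\big\|1+|Y_a^x|^{\gamma_1}+|Y_a^y|^{\gamma_1}\big\|_2\,\|Y_a^y-Y_a^x\|_2^\lambda\le C|y-x|^\lambda.
\]
Since $p<\lambda$, we can choose $n\ge2$ with $\lambda(1/p-1/n)>1$. The bound in Lemma \ref{lem}(ii) holds for all regime processes, so it applies to both $\xi_\beta^y$ and $D^\beta Y_a^y$. H\"older's inequality now yields
\[
\|\xi_\beta^y-D^\beta Y_a^y\|_p\le\|\xi_\beta^y-D^\beta Y_a^y\|_n\,\PP(B_y)^{1/p-1/n}\le C|y-x|^{\lambda(1/p-1/n)}=o(|y-x|).
\]
This is \eqref{key} in $L^p$.
\end{proof}

\begin{rem}
The proof identifies the derivatives of $X^x$. They solve \eqref{first} and \eqref{second} with $\eps=0$, $y=x$, and $a=\alpha^x$. These are the usual variational equations along $(X^x,\alpha^x)$.
\end{rem}

\begin{rem}
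The representation \eqref{sde} puts all solutions on one probability space, while the proof in \cite{NYZ} couples them two at a time. Nothing is lost by using \eqref{sde}. When the positions are $u,v$ and both regimes equal $i$, it makes the regimes jump to $j$ together at rate $q_{ij}(u)\wedge q_{ij}(v)$, and separately at rates $[q_{ij}(u)-q_{ij}(v)]^\pm$. These are the rates of the basic coupling in \cite{NYZ}. After $\tau$ we used only the moment bounds of Lemma \ref{lem}(ii), which hold however the regimes are continued.
\end{rem}

\subsection{A Counterexample at the Critical Exponent}\label{sec:exm}

Differentiability in $L^1$ can fail for smooth rates \cite[Section 3.2]{NYZ}. The same two-regime model, with a different rate, excludes $p=\lambda$ for each $\lambda\in(0,1]$. Take $r=1$, $\M=\{1,2\}$, $i_0=1$, $\sigma=0$, and
\[
b(x,1)=0,\qquad b(x,2)=1,\qquad q_{12}(x)=|x|^\lambda\wedge1,\qquad q_{21}(x)=0.
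\]
The hypotheses of Theorem \ref{thm}(b) hold, and $X^0\equiv0$. For $0<|y|\le1$ we have $X^y(T)=y+(T-\theta_y)^+$, where the switching time $\theta_y$ is exponential with rate $|y|^\lambda$. Since $\PP\{\theta_y\le T\}\to0$, the derivative of $X^y(T)$ in probability at $y=0$ equals $1$. However, as $y\to0$,
\[
\E\left|\frac{X^y(T)-X^0(T)}{y}-1\right|^\lambda=\int_0^T(T-s)^\lambda e^{-s|y|^\lambda}\,ds\longrightarrow\frac{T^{1+\lambda}}{1+\lambda}>0.
\]
Thus $X^y(T)$ has no derivative at $y=0$ in $L^\lambda$, and hence none in $L^p$ for any $p\ge\lambda$.

\end{document}
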